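\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\def\dC{{\mathbb C}} \def\dR{{\mathbb R}}
\def\cD{{\mathcal D}} \def\cH{{\mathcal H}} \def\cS{{\mathcal S}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Two-term differential operators]
{Weyl alternative for two-term differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The problem of finding the deficiency indices of a differential operator from
its coefficients goes back to H.~Weyl. It is treated here for the expression
$(-i\,d/dx)^n+p$ on the half-line, with an arbitrary real locally integrable
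potential $p$. For odd $n=2m+1\ge3$ the problem is solved completely: the
indices are either $(m+1,m)$ or $(m+1,m+1)$, and a necessary and sufficient
condition on $p$ separates the two cases. The alternative is derived from a
Parseval equality for a generalized Fourier transform. In every even order,
on the contrary, all solutions can be square integrable. For $y^{(4)}+py$ this
answers a question left open by Bartu\v{s}ek, Do\v{s}l\'a and Graef. Monotone
and rapidly oscillating potentials serve as examples.
\end{abstract}

\maketitle

\section{Introduction}
The deficiency index problem originates in the work of H.~Weyl~\cite{Weyl},
who proved that a Sturm--Liouville expression on the half-line is either in the
limit-point or in the limit-circle case. I.M.~Glazman~\cite{Gl} showed that
this alternative is lost for general expressions of higher order. A large
literature is devoted to computing the indices from the coefficients
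(see~\cite{Na}, \cite{Dev}).

We study the basic expression of order $n\ge 2$,
\begin{equation}\label{eq:l}
  \ell y=D^ny+py,\qquad D=-i\frac{d}{dx},\qquad x\in[0,\infty),
\end{equation}
where $p\in L^1_{\rm loc}[0,\infty)$ is real. Its deficiency indices $n_\pm$
are the numbers of linearly independent solutions of $\ell y=\pm iy$ in
$L^2(0,\infty)$. The general theory (\cite{Ev}, \cite{KRB}) gives the bounds
\[
  \lceil n/2\rceil\le n_+\le n,\qquad \lfloor n/2\rfloor\le n_-\le n .
\]
The case $n_+=n_-=n$ is called the {\it limit-circle case}.

\smallskip
\noindent{\bf Problem.} Which deficiency indices can the
expression~\eqref{eq:l} have, and how are they determined by $p$? In
particular, is the limit-circle case possible for $n>2$?
\smallskip

For expressions of odd order, the indices were computed by asymptotic methods
by R.C.~Gilbert~\cite{Gi}, M.S.P.~Eastham~\cite{Ea}, and R.B.~Paris and
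A.D.~Wood~\cite{PW}. These methods require power-like or otherwise regular
coefficients. Sufficient conditions of another kind are due to
D.B.~Hinton~\cite{Hi}. For $n=4$, M.~Bartu\v{s}ek, Z.~Do\v{s}l\'a and
J.R.~Graef~\cite{BDG1} (see also~\cite{BDG2}) gave a partial answer to the open
question whether $y^{(4)}+py$ can be in the limit-circle case. They excluded
this unless $p$ is unbounded and oscillatory.

Our first result says that a Weyl alternative survives in every odd order, with
no assumption on the potential.

\smallskip
\noindent{\bf Theorem 1.} {\it Let $n=2m+1\ge3$ and let
$p\in L^1_{\rm loc}[0,\infty)$ be real. Then $(n_+,n_-)$ equals either
$(m+1,m)$ or $(m+1,m+1)$.}
\smallskip

To distinguish the two cases, consider the auxiliary equation
\begin{equation}\label{eq:P}
  P^{(m+1)}=p\quad\mbox{if }m\ge2,\qquad\qquad P''-P^3=p\quad\mbox{if }m=1 .
\end{equation}
A compact interval $I\subset[0,\infty)$ of length $|I|>0$ will be called
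{\it tame} if~\eqref{eq:P} has a real solution on $I$ such that
\begin{equation}\label{eq:tame}
  |I|^{2m-1}\int_IP(x)^2\,dx\le1 .
\end{equation}

\noindent{\bf Theorem 2.} {\it Let $n=2m+1\ge3$ and let
$p\in L^1_{\rm loc}[0,\infty)$ be real. Then $(n_+,n_-)=(m+1,m)$ if and only if
there is a sequence of nonoverlapping tame intervals $I_k$ such that}
\begin{equation}\label{eq:div}
  \sum_k|I_k|^n=\infty .
\end{equation}

Theorems 1 and 2 solve the Problem for odd $n\ge3$. To our knowledge, neither
the bound $n_-\le m+1$ nor a necessary and sufficient condition was known for
arbitrary potentials, even for $n=3$. The cubic term in~\eqref{eq:P} cannot be
omitted. In even order the answer is quite different.

\smallskip
\noindent{\bf Theorem 3.} {\it Let $n=2m$. Then there is a real
$p\in C^\infty[0,\infty)$ for which~\eqref{eq:l} is in the limit-circle case.
More generally, $n_+=n_-$ takes every value from $m$ to $2m$ as $p$ ranges over
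such potentials.}
\smallskip

For $n=4$ this settles the question treated in~\cite{BDG1}. We do not obtain a
criterion in terms of $p$ for even $n$.

A related scheme is the abstract interpolation problem (AIP) of
V.~Katsnelson, A.~Kheifets and P.~Yuditskii~\cite{KKY}, in the version for
Nevanlinna classes due to V.~Derkach~\cite{De}. Its data are a nonnegative form
$K$ and operators $B_1,B_2,C_1,C_2$ connected by the identity
\begin{equation}\label{eq:A1}
  K(B_2h,B_1g)-K(B_1h,B_2g)=(C_1h,C_2g)_{\dC^d}-(C_2h,C_1g)_{\dC^d}.
\end{equation}
Whatever the origin of the data, this identity produces a contractive
generalized Fourier transform into a space of $\dC^d$-valued analytic
functions. For odd $n$ we obtain a transform of this kind with $d=1$ from the
Lagrange identity and show by a semigroup estimate that it is isometric. Thus the operator has a
scalar model, however large its order, and Theorem~1 follows. For even $n$ we
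take symplectic transvections, which have the form of resolvent matrices of the
simplest data sets, and approximate their products by monodromy matrices
of~\eqref{eq:l}.

Section 2 is devoted to the boundary form at infinity. The functional model is
constructed in Section 3, where Theorem~1 is proved. Theorems 2 and 3 are
proved in Sections 4 and 5, respectively, and Section 6 contains examples.

Several ideas are borrowed. The positivity used in Section 2 is the one
behind T.~Kato's local smoothing estimate~\cite{Ka}. Weighted estimates like
Lemma~\ref{lm:cacc} are traditional in limit-point criteria (cf.~\cite{Hi}),
and we claim no novelty for the equality $n_+=m+1$, which follows from it at
once. The last step in the proof of Theorem~1 is a classical argument
from~\cite{SF}. Sufficient conditions on sequences of intervals go back to
P.~Hartman~\cite{Ha} and R.S.~Ismagilov~\cite{Is}, conditions on primitives of
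the potential to I.~Brinck~\cite{Br}, and local length scales adapted to the
potential to M.~Otelbaev (see~\cite{MO}). Section 5 uses the viewpoint of
control theory on Lie groups~\cite{JS}. A related effect was found by
A.~Badanin and E.~Korotyaev~\cite{BK}: for small periodic $p$ the operator
$D^4+p$ can have a spectral band of multiplicity four.

\section{Boundary form at infinity}
In Sections 2--4 we assume that $n=2m+1\ge3$. Unless stated otherwise, $C$ and
$c$ denote positive constants depending only on $n$.

\subsection{Lagrange identity.}
Let $\cH=L^2(0,\infty)$. Let $\cD$ consist of all $y\in\cH$ such that
$y,\dots,y^{(n-1)}$ are locally absolutely continuous on $[0,\infty)$ and
$\ell y\in\cH$. The maximal operator $L$ is given by $\ell$ on $\cD$. The
following facts are standard (see~\cite{We}). The elements of $\cD$ with
compact support in $(0,\infty)$ are dense in $\cH$ and form a core for the
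minimal operator $L^*\subset L$. Convergence in the graph norm of $L$ implies
locally uniform convergence of $y,\dots,y^{(n-1)}$.

Let us set
\[
  [y,z](x)=\sum_{j=0}^{n-1}D^jy(x)\,\overline{D^{n-1-j}z(x)} .
\]
Differentiation gives a telescoping sum, so that
\begin{equation}\label{eq:flux}
  [y,z]'=i\,(\ell y\cdot\bar z-y\cdot\overline{\ell z}).
\end{equation}
Hence the limit $[y,z](\infty)$ exists for $y,z\in\cD$, and
\begin{equation}\label{eq:Lag}
  (Ly,z)-(y,Lz)=i[y,z](0)-i[y,z](\infty).
\end{equation}
By the von Neumann formula, the Hermitian form
$[\cdot,\cdot](0)-[\cdot,\cdot](\infty)$ has $n_+$ positive and $n_-$ negative
squares on $\cD$.

Multiplication by smooth cut-off functions preserves $\cD$, and cut-offs of
solutions of $\ell y=0$ belong to $\cD$. Therefore the values
$y(0),\dots,y^{(n-1)}(0)$ are arbitrary and independent of the behavior of
$y\in\cD$ at infinity. In particular, $[\cdot,\cdot](0)$ has $m+1$ positive and
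$m$ negative squares.

\subsection{Positivity of the boundary form.}
\begin{lemma}\label{lm:id}
There are real constants $\gamma_j$ such that for all $y\in C^{2m}$
\begin{equation}\label{eq:id}
  [y,y]=n|y^{(m)}|^2+\sum_{j=0}^{m-1}\gamma_j
  \bigl(|y^{(j)}|^2\bigr)^{(2m-2j)} .
\end{equation}
For $m=1$ this reads $[y,y]=3|y'|^2-(|y|^2)''$.
\end{lemma}
\begin{proof}
Associate the monomial $\xi^j\eta^k$ with $D^jy\,\overline{D^ky}$. Then $d/dx$
corresponds to multiplication by $i(\xi-\eta)$, and $[y,y]$ corresponds to
$\sum_j\xi^j\eta^{2m-j}$. This symmetric form of even degree is a real
polynomial in $\xi\eta$ and $(\xi-\eta)^2$. Setting $\xi=\eta$ shows that the
coefficient of $(\xi\eta)^m$ is $n$.
\end{proof}

We say that $y$ is {\it clamped} at a point if $y,\dots,y^{(m-1)}$ vanish
there. At such a point all derivatives of $|y^{(j)}|^2$ of order less than
$2m-2j$ vanish. Fix $\chi\in C_c^\infty(-2,2)$ such that $0\le\chi\le1$ and
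$\chi=1$ on $[-1,1]$, and put $\chi_{a,h}(x)=\chi((x-a)/h)$.

\begin{lemma}\label{lm:cacc}
Let $\Omega=[0,X]$ or $\Omega=[0,\infty)$, and let $y\in C^{2m}(\Omega)$ be
clamped at the finite ends of $\Omega$. Then for all $a\in\Omega$ and $h>0$
\begin{equation}\label{eq:cacc}
  \int_\Omega\chi_{a,h}^{2m}|y^{(m)}|^2\le\int_\Omega\chi_{a,h}^{2m}[y,y]
  +\frac{c_0}{h^{2m}}\int_{\Omega\cap[a-2h,a+2h]}|y|^2,
\end{equation}
where $c_0>0$ depends only on $n$.
\end{lemma}
\begin{proof}
By scaling one may take $h=1$. Write $\psi=\chi_{a,1}$. Let $N_0$ be the norm
of $y$ in $L^2(\Omega\cap[a-2,a+2])$, and let
$N_j=\|\psi^jy^{(j)}\|_{L^2(\Omega)}$ for $1\le j\le m$.
Multiply~\eqref{eq:id} by $\psi^{2m}$ and integrate by parts. There are no
boundary terms, and $|(\psi^{2m})^{(2m-2j)}|\le C\psi^{2j}$. Hence
\[
  \int_\Omega\psi^{2m}[y,y]\ge nN_m^2-C\sum_{j<m}N_j^2 .
\]
One integration by parts gives $N_j^2\le N_{j-1}(N_{j+1}+CN_j)$ for
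$1\le j<m$. Induction on $j$ yields
$N_j\le\varepsilon N_{j+1}+C_\varepsilon N_0$ for every $\varepsilon>0$.
Consequently $C\sum_{j<m}N_j^2\le N_m^2+c_0N_0^2$, and~\eqref{eq:cacc} follows.
\end{proof}

\begin{proposition}\label{pr:pos}
The form $[\cdot,\cdot](\infty)$ is nonnegative on $\cD$. If $\kappa$ is its
rank, then
\begin{equation}\label{eq:kappa}
  n_+=m+1,\qquad n_-=m+\kappa .
\end{equation}
\end{proposition}
\begin{proof}
One may assume that $y\in\cD$ vanishes near $0$. Take $h=1$ in~\eqref{eq:cacc}
and let $a\to\infty$. The last term tends to zero, so $[y,y](\infty)\ge0$.
Now~\eqref{eq:kappa} follows by counting squares in~\eqref{eq:Lag}.
\end{proof}

\section{Functional model of an operator of odd order}
\subsection{The data set.}
Let $T$ be the restriction of $L$ to
\[
  \dom T=\{y\in\cD:\ y\mbox{ is clamped at }0,\ \ [y,y](\infty)=0\},
\]
and let $\Gamma y=(D^my)(0)$. By Proposition~\ref{pr:pos} and the
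Cauchy--Schwarz inequality, $[y,z](\infty)=0$ for $y\in\dom T$, $z\in\cD$. Thus
$T$ is a linear finite-dimensional extension of $L^*$, and so it is closed.
The identity~\eqref{eq:Lag} gives
\begin{equation}\label{eq:T}
  (Ty,z)-(y,Tz)=i\,\Gamma y\,\overline{\Gamma z}\qquad(y,z\in\dom T).
\end{equation}
It also shows that $T^*$ is the restriction of $L$ defined by
$z(0)=\dots=z^{(m)}(0)=0$, and that
\begin{equation}\label{eq:T*}
  2\im(T^*z,z)=-[z,z](\infty)\le0\qquad(z\in\dom T^*).
\end{equation}
So the real parts of the forms of $iT$ and $(iT)^*$ are nonpositive. By the
Lumer--Phillips theorem, $iT$ generates a contraction semigroup $e^{itT}$,
$t\ge0$, and the lower half-plane $\dC_-$ lies in the resolvent set of $T$.

The equality~\eqref{eq:T} is the identity~\eqref{eq:A1} with $d=1$, where $K$
is the inner product of $\cH$ and
\[
  B_1=(T+i)^{-1},\quad B_2=TB_1,\quad C_2=2^{-1/2}\,\Gamma B_1,\quad C_1=iC_2 .
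\]

\subsection{Parseval equality.}
Define the generalized Fourier transform by
\[
  (Ff)(\lambda)=\Gamma(T-\lambda)^{-1}f\qquad(f\in\cH,\ \lambda\in\dC_-).
\]
In the language of~\cite{De} it corresponds, up to a constant factor, to the
AIP solution equal to $\pm i$ in $\dC_\pm$. The AIP requires only that this
transform be contractive. The special form of $\ell$ makes it isometric. Let
$H^2$ be the Hardy space of $\dC_-$, with
$\|g\|^2=\frac1{2\pi}\int_\dR|g|^2$.

\begin{theorem}\label{th:Pars}
The transform $F$ maps $\cH$ isometrically into $H^2$.
\end{theorem}
\begin{proof}
The functionals $f\mapsto(Ff)(\lambda)$ are bounded. It is therefore enough to
consider the dense set of compactly supported $f\in\dom T$. Put
$y_t=e^{itT}f$. This function of $t$ is continuous in the graph norm of $T$ and
continuously differentiable in $\cH$.

{\it Step 1. Bessel inequality.} By~\eqref{eq:T} one has
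$\frac{d}{dt}\|y_t\|^2=-|\Gamma y_t|^2$. Since
\[
  (Ff)(\lambda)=-i\int_0^\infty e^{-i\lambda t}\,\Gamma y_t\,dt,
\]
the Plancherel theorem gives
\begin{equation}\label{eq:Bes}
  \|Ff\|^2=\|f\|^2-\lim_{t\to\infty}\|y_t\|^2 .
\end{equation}

{\it Step 2. Estimate of the first moment.} Let
$w_h(x)=\int_0^x\chi_{0,h}^{2m}$. This function is bounded, $w_h(x)\le x$, and
$w_h(x)=x$ on $[0,h]$. Using~\eqref{eq:flux}, the equality
$[y_t,y_t](\infty)=0$ and Lemma~\ref{lm:cacc}, we find
\[
  \frac{d}{dt}\int_0^\infty w_h|y_t|^2
  =-\int_0^\infty\chi_{0,h}^{2m}[y_t,y_t]
  \le-\int_0^h|y_t^{(m)}|^2+\frac{c_0}{h^{2m}}\|f\|^2 .
\]
Integrate over $[0,t]$ and let $h\to\infty$. By the Fatou lemma,
\begin{equation}\label{eq:mom}
  \int_0^\infty x|y_t|^2dx+\int_0^t\|y_s^{(m)}\|^2ds
  \le\mu:=\int_0^\infty x|f|^2dx .
\end{equation}

{\it Step 3. Decay.} Since $y_t$ is clamped at $0$, the Poincar\'e inequality
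on $[0,R]$ and~\eqref{eq:mom} give
\[
  \|y_t\|^2\le R^{2m}\|y_t^{(m)}\|^2+\mu/R\qquad(R>0).
\]
Moreover, $\liminf_{t\to\infty}\|y_t^{(m)}\|=0$ by~\eqref{eq:mom}. Hence the
limit in~\eqref{eq:Bes} is at most $\mu/R$ for every $R$, and so it is zero.
\end{proof}

\subsection{Proof of Theorem 1.}
Let $V=I-2i(T+i)^{-1}$ be the Cayley transform of $T$. Let $S$ be the operator
of multiplication by $(\lambda+i)/(\lambda-i)$ in $H^2$, which is a shift of
multiplicity one. By the resolvent identity,
\[
  (FVf)(\lambda)=(Ff)(\lambda)-2i\,\frac{(Ff)(\lambda)-(Ff)(-i)}{\lambda+i}
  =(S^*Ff)(\lambda).
\]
In view of Theorem~\ref{th:Pars}, $\ran F$ is a closed $S^*$-invariant
subspace, and $V^*$ is unitarily equivalent to the compression of $S$ to it. By
the Beurling theorem, $(\ran F)^\perp=\vartheta H^2$, where $\vartheta$ is
inner or zero. Since $SFf\perp S\vartheta H^2$, it follows that
\[
  \|f\|^2-\|V^*f\|^2=|(SFf,\vartheta)|^2\qquad(f\in\cH).
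\]
If $f=(T^*-i)z$ with $z\in\dom T^*$, then $V^*f=(T^*+i)z$, and the left-hand
side equals $2[z,z](\infty)$ by~\eqref{eq:T*}. Every element of $\cD$ agrees
near infinity with an element of $\dom T^*$. Hence $\kappa\le1$, and it remains
to apply~\eqref{eq:kappa}. \qed

\section{Description of potentials with minimal indices}
A subinterval of a tame interval is tame. The substitution $x=a+|I|s$ maps
$[0,1]$ onto $I=[a,a+|I|]$ and replaces
\[
  p,\ \lambda,\ P,\ [y,y]\qquad\mbox{by}\qquad
  |I|^np,\ |I|^n\lambda,\ |I|^mP,\ |I|^{2m}[y,y].
\]
It preserves~\eqref{eq:P} and the left-hand side of~\eqref{eq:tame}.

Let $\|\cdot\|_j$ denote the norm of the Sobolev space $H^j(0,1)$, $j\ge0$. For
$f\in L^1(0,1)$ put
\[
  \|f\|_{-m}=\sup\Bigl\{\Bigl|\int_0^1f\varphi\Bigr|:\
  \varphi\in C_c^\infty(0,1),\ \|\varphi^{(m)}\|_0\le1\Bigr\}.
\]
This is the least $L^2$ norm of an $m$-fold primitive of $f$. Since all norms
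on polynomials of degree less than $n$ are equivalent,
\begin{equation}\label{eq:ell}
  \|z\|_{m+1}\le C(\|z^{(n)}\|_{-m}+\|z\|_0)\qquad(z\in W^{n,1}(0,1)).
\end{equation}

\subsection{Gauge transformation.}
For complex $\theta,z\in W^{n,1}(0,1)$ define $R(\theta,z)$ by
\begin{equation}\label{eq:R}
  e^{-\theta}D^n(e^\theta z)=D^nz+(D^n\theta)z+R(\theta,z).
\end{equation}

\begin{lemma}\label{lm:R}
If $m\ge2$, then
$\|R(\theta,z)\|_{-m}\le C\sum_{r=1}^n\|\theta\|_m^r\|z\|_{m+1}$.
\end{lemma}
\begin{proof}
For $\varphi\in C_c^\infty(0,1)$ the integral $\int R(\theta,z)\varphi$ is a
linear combination of integrals
\[
  \int_0^1\theta^{(\alpha_1)}\cdots\theta^{(\alpha_r)}z^{(k)}\varphi,
  \qquad \alpha_1+\dots+\alpha_r+k=2m+1,
\]
where $r\ge1$, all $\alpha_j\ge1$, and $(r,k)\ne(1,0)$.

Call a product of derivatives of total order $2m+1$ {\it good} if its factors
$\theta$ and $\varphi$ have orders at most $m$ and its factor $z$ has order at
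most $m+1$. Since $3m>2m+1$, at most two factors attain these bounds. Estimate
them in $L^2$ and the others in $L^\infty$. The integral of a good product is
then at most $C\|\theta\|_m^r\|z\|_{m+1}\|\varphi\|_m$. It remains to reduce to
good products.

At most one factor has order greater than $m$. If there is one, integrate by
parts until its order is $m+1$. The other factors then have total order $m$,
and none of their orders has decreased. If the distinguished factor is $z$, the
products are good.

If it is $\theta$, one more integration by parts gives good products, unless
$\varphi$ or another factor $\theta$ has order $m$. The first case is excluded
because $(r,k)\ne(1,0)$. In the second case $r=2$ and the integral is
\[
  \int_0^1\theta^{(m+1)}\theta^{(m)}z\varphi
  =-\frac12\int_0^1(\theta^{(m)})^2(z\varphi)',
\]
which again involves only good products.
\end{proof}

\subsection{Local estimates.}
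The next lemma bounds solutions from below on tame intervals. The one after it
produces tame intervals from slowly varying solutions.

\begin{lemma}\label{lm:A}
Let $I$ be tame, $|I|\le1$, and let $\ell y=\lambda y$ on $I$ with
$|\lambda|\le1$. Then
\[
  \int_I|y|^2\ge c\,|I|^n\min_I\,[y,y].
\]
\end{lemma}
\begin{proof}
Let $\varepsilon>0$ be a small constant depending on $n$. Passing to a
subinterval of length $\varepsilon^2|I|$ and rescaling, we may assume that
$I=[0,1]$, $\|P\|_0\le\varepsilon$ and $|\lambda|\le\varepsilon$.
Testing~\eqref{eq:id} against a fixed nonnegative function in
$C_c^\infty(0,1)$ gives $\min[y,y]\le C\|y\|_m^2$. So it suffices to prove
\begin{equation}\label{eq:apr}
  \|y\|_m\le C\|y\|_0 .
\end{equation}

1) Let $m\ge2$. A suitable multiple $\theta$ of an $m$-fold primitive of $P$
satisfies $D^n\theta=-p$ and $\|\theta\|_m\le C\varepsilon$. For
$z=e^{-\theta}y$ the equation takes the form $D^nz+R(\theta,z)=\lambda z$.
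By~\eqref{eq:ell} and Lemma~\ref{lm:R},
\[
  \|z\|_{m+1}\le C\varepsilon\|z\|_{m+1}+C\|z\|_0 .
\]
For small $\varepsilon$ this gives~\eqref{eq:apr}, since $H^m(0,1)$ is an
algebra.

2) Let $m=1$ and $y=\exp(i\int_0^xP)\,z$. Since $p=P''-P^3$, the equation
becomes
\[
  D^3z+3D(PDz)+\tfrac32D(P^2z)+\tfrac32P^2Dz=\lambda z .
\]
Put $u_0=z$, $u_1=Dz$ and $u_2=D^2z+3PDz+\frac32P^2z$. Then
\[
  Du_0=u_1,\quad Du_1=u_2-3Pu_1-\tfrac32P^2u_0,\quad
  Du_2=\lambda u_0-\tfrac32P^2u_1 .
\]
The matrix of this system differs by $O(\varepsilon)$ in $L^1$ from the one
with $P=0$, $\lambda=0$. Let $u^\circ$ solve the latter system with
$u^\circ(0)=u(0)$. The Gronwall inequality gives
$\max|u-u^\circ|\le C\varepsilon|u(0)|$. The first component of $u^\circ$ is a
polynomial whose $L^2$ norm is at least $c|u(0)|$. Hence
$\max|u|\le C\|z\|_0$ for small $\varepsilon$, and~\eqref{eq:apr} follows.
\end{proof}

\begin{lemma}\label{lm:B}
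For every $M>0$ there is $\delta=\delta(M,n)>0$ with the following property. If
a nonzero solution of $\ell y=0$ on a compact interval $I$ satisfies
\[
  |I|^{2m}\int_I|y^{(m)}|^2\le M\int_I|y|^2,
\]
then $I$ contains a tame interval of length $\delta|I|$.
\end{lemma}
\begin{proof}
In this proof the constants depend also on $M$. Let $I=[0,1]$ and $\|y\|_0=1$.
Then $\|y\|_m\le C$, so $y$ satisfies a uniform H\"older condition. Hence
$|y|\ge1/2$ on some subinterval of length $c$. After another rescaling this
holds on $[0,1]$, and $y=y(0)e^\theta$ with $\|\theta\|_m\le C$.

It suffices to find a real solution of~\eqref{eq:P} with $\|P\|_0\le C$, for
then every subinterval of a sufficiently small fixed length is tame.

1) Let $m\ge2$. By~\eqref{eq:R}, $p=-D^n\theta-R(\theta,1)$. Both terms have
$(m+1)$-fold primitives of $L^2$ norm at most $C$, the second one by
Lemma~\ref{lm:R}. The real part of their sum is the required $P$.

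2) Let $m=1$. The function $[y,y]=3|y'|^2-(|y|^2)''$ is constant
by~\eqref{eq:flux}. Testing it against a fixed function shows that its modulus
is at most $C$. Hence $(|y|^2)''$ has $L^1$ norm at most $C$, and so
$|(|y|^2)'|\le C$.

Write $\theta'=a+ib$ with real $a,b$. Then $|a|\le C$, since
$2a=(|y|^2)'/|y|^2$, and $\|b\|_0\le C$. The imaginary part of the equation
$y'''/y=ip$ is
\[
  p=b''-b^3+f,\qquad f=3(ab)'+3a^2b,\qquad\|f\|_{-1}\le C .
\]
The functions $b$ and $f$ are continuous. The convex coercive functional
\[
  \int_0^1\bigl(\tfrac12(\beta')^2+\tfrac14(b+\beta)^4-b^3\beta+f\beta\bigr)
\]
has a minimizer $\beta$ in the real space $H_0^1(0,1)$, and
\begin{equation}\label{eq:beta}
  \beta''=(b+\beta)^3-b^3+f .
\end{equation}
Multiply by $\beta$ and integrate. Since $((b+\beta)^3-b^3)\beta\ge0$, this
gives $\|\beta'\|_0\le\|f\|_{-1}$. Thus $P=b+\beta$ satisfies $P''-P^3=p$ and
$\|P\|_0\le C$.
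\end{proof}

\subsection{Proof of Theorem 2.}
{\it Sufficiency.} Let~\eqref{eq:div} hold. Shorten the intervals longer than
$1$ to length $1$, and then discard those which meet $[0,1]$. The series
remains divergent.

Assume that $n_-=m+1$. Then $\ell y=-iy$ has a nonzero solution $y\in\cH$ which
is clamped at $0$. One has $[y,y](0)\ge0$, and $[y,y]'=2|y|^2$
by~\eqref{eq:flux}. Therefore $[y,y]\ge[y,y](1)>0$ on $[1,\infty)$.
Lemma~\ref{lm:A} gives
\[
  \|y\|^2\ge c\,[y,y](1)\sum_k|I_k|^n=\infty,
\]
a contradiction. By Theorem~1 the indices are $(m+1,m)$.

{\it Necessity.} Assume that $\sum|I_k|^n<\infty$ for every sequence of
nonoverlapping tame intervals. We will construct a solution $y\in\cH$ of
$\ell y=0$ with $[y,y]\equiv1$. Then $\kappa\ge1$, and so $n_-\ne m$
by~\eqref{eq:kappa}.

{\it Step 1. A length scale.} Put $M=2\cdot4^nc_0$ and $A=2/\delta(M,n)$, with
$c_0$ and $\delta$ from Lemmas~\ref{lm:cacc} and~\ref{lm:B}. Let
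\[
  h(x)=\sup\bigl\{A|I|-\tfrac18\dist(x,I):\ I\mbox{ is tame}\bigr\}
  \qquad(x\ge0).
\]
The lengths of tame intervals are bounded, since otherwise there would be
infinitely many disjoint tame intervals of length $1$. Every point lies in a
tame interval, because~\eqref{eq:P} is locally solvable. Thus $h$ is bounded
and positive, and $|h(x)-h(x')|\le|x-x'|/8$.

By the Vitali covering lemma there are disjoint tame intervals $I_k$ such that
every tame $I$ meets some $I_k$ with $|I_k|\ge|I|/2$. If
$A|I|>\frac18\dist(x,I)$, then $\dist(x,I_k)\le(16A+2)|I_k|$ for this $k$.
Hence $h(x)^{2m}$ is at most the sum of $(2A|I_k|)^{2m}$ over all $k$
satisfying the last inequality. Integration gives
\begin{equation}\label{eq:h}
  \int_0^\infty h(x)^{2m}dx\le C\sum_k|I_k|^n<\infty .
\end{equation}

{\it Step 2. Solutions on a finite interval.} Let $X\ge2\sup h$. Since $n>2m$,
there is a nonzero solution $y$ of $\ell y=0$ clamped at $0$ and at $X$. The
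function $[y,y]$ is constant, and~\eqref{eq:id} gives
$X[y,y]=n\int_0^X|y^{(m)}|^2>0$. Normalize $y$ so that $[y,y]=1$.

For $a\in[0,X]$ set
\[
\begin{split}
  J_a&=[a-h(a),a+h(a)]\cap[0,X],\\
  J_a^*&=[a-2h(a),a+2h(a)]\cap[0,X].
\end{split}
\]
Then $h(a)\le|J_a|\le|J_a^*|\le4h(a)$. Introduce the finite number
\[
  E=\max_{0\le a\le X}\frac1{h(a)}\int_{J_a}|y^{(m)}|^2 .
\]
On $J_a^*$ one has $\frac34h(a)\le h\le\frac54h(a)$. So $J_a^*$ is covered by
three intervals $J_{a'}$ with $a'\in J_a^*$, and
$\int_{J_a^*}|y^{(m)}|^2\le4h(a)E$.

If $I\subset J_a^*$ is tame, then $A|I|\le\frac54h(a)$ by the definition of
$h$, and therefore $|I|<\delta|J_a^*|$. Thus the hypothesis of
Lemma~\ref{lm:B} fails on $J_a^*$, which implies
\begin{equation}\label{eq:loc}
  \int_{J_a^*}|y|^2\le\frac{(4h(a))^{2m}}{M}\int_{J_a^*}|y^{(m)}|^2
  \le\frac{E}{2c_0}\,h(a)^n .
\end{equation}
Substituting this in~\eqref{eq:cacc} with $h=h(a)$, we get $E\le4+E/2$. Hence
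$E\le8$.

{\it Step 3. Passage to the limit.} If $x\in[0,X]$ and $a\in J_x$, then
$x\in J_a^*$ and $h(a)\le\frac98h(x)$. By the Fubini theorem
and~\eqref{eq:loc},
\[
  \frac89\int_0^X|y|^2\le\int_0^X\frac{da}{h(a)}\int_{J_a^*}|y|^2
  \le\frac4{c_0}\int_0^\infty h^{2m}.
\]
The right-hand side is finite by~\eqref{eq:h} and does not depend on $X$. The
space of solutions is finite-dimensional, so the solutions $y=y_X$ converge
along some sequence $X\to\infty$. The limit belongs to $\cH$ and satisfies
$[y,y]\equiv1$. \qed

\section{Resolvent matrices and operators of even order}
Let now $n=2m$. Consider the symplectic form
\[
  \omega(u,v)=\sum_{j=0}^{n-1}(-1)^{m+j}u_jv_{n-1-j}
\]
on $\dR^n$, extended bilinearly to $\dC^n$, and its group
$G\cong Sp(2m,\dR)$. For nonzero $v\in\dR^n$ put
\[
  X_vu=\omega(u,v)v,\qquad\Theta_v(\lambda)=I+\lambda X_v=\exp(\lambda X_v).
\]
Up to the choice of coordinates, $\Theta_v$ is the resolvent matrix
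from~\cite{De} for a data set on a one-dimensional space with $B_1=0$, $B_2=I$.
For $U\in G$ one has $U\Theta_vU^{-1}=\Theta_{Uv}$.

In terms of $u=(y,y',\dots,y^{(n-1)})^\top$ the equation $\ell y=\lambda y$
reads
\begin{equation}\label{eq:sys}
  u'=\bigl(N+(\lambda-p)X_b\bigr)u,\qquad b=(0,\dots,0,1)^\top,
\end{equation}
where $N$ has ones just above the diagonal and zeros elsewhere. The matrices
$N$ and $X_v$ belong to the Lie algebra of $G$, and
\begin{equation}\label{eq:om}
  \frac{d}{dx}\,i\omega(u,\bar u)=2\im\lambda\,|y|^2 .
\end{equation}
The {\it monodromy matrix} of $p$ on $[0,s]$ is the entire matrix function
defined by $u(s)=W(\lambda)u(0)$. Note that $W(0)\in G$.

\subsection{Two lemmas on the symplectic group.}
\begin{lemma}\label{lm:steer}
For any nonzero $u,v\in\dR^n$ there is a real $p\in C_c^\infty(0,1)$ whose
monodromy matrix on $[0,1]$ satisfies $W(0)u=v$.
\end{lemma}
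\begin{proof}
Let $y_0,y_1$ be the polynomials of degree less than $n$ with Cauchy data $u$
at $0$ and $v$ at $1$, respectively. Choose $0<s_0<s_1<1$ such that
$y_0(s_0)y_1(s_1)\ne0$. There is a smooth real function $y$ equal to $y_0$ near
$[0,s_0]$ and to $y_1$ near $[s_1,1]$, which has at most one zero in
$[s_0,s_1]$ and is linear near that zero. Then $D^ny$ vanishes near every zero
of $y$. Hence $p=-D^ny/y$, set equal to $0$ at these zeros, is as required.
\end{proof}

\begin{lemma}\label{lm:gen}
There are nonzero $v_1,\dots,v_r\in\dR^n$ such that
\[
  G=\{\Theta_{v_r}(t_r)\cdots\Theta_{v_1}(t_1):\ t_1,\dots,t_r\in\dR\}.
\]
\end{lemma}
\begin{proof}
Call a subset of $G$ {\it short} if it is contained in a set of this form. A
product of two short sets is short. The matrices $X_v$ span the Lie algebra of
$G$, because squares of linear forms span all quadratic forms. By the inverse
function theorem, a neighborhood of $I$ is short. Since $G$ is connected, every
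compact subset of $G$ is short.

The space $\dR^n$ splits into the $m$ coordinate planes with indices
$j,\,n-1-j$. The two coordinate vectors of such a plane give the two elementary
one-parameter subgroups of $SL(2,\dR)$ acting in it. A diagonal matrix in
$SL(2,\dR)$ is a product of four elementary matrices. So the set of diagonal
matrices in $G$ is short.

By the Cartan decomposition, every element of $G$ equals $O_1\Lambda O_2$,
where $\Lambda\in G$ is diagonal and $O_1,O_2\in G$ are orthogonal. Hence $G$
is short.
\end{proof}

\subsection{Approximation of resolvent matrices.}
For $s\ge0$ let $\cS(s)$ be the set of locally uniform limits of monodromy
matrices on $[0,s_k]$ of real potentials $p_k\in C_c^\infty(0,s_k)$, where
$s_k\to s$. Let
\[
  \Delta_\varepsilon=\diag\bigl(\varepsilon^{(n-1)/2-j}\bigr)_{j=0}^{n-1}\in G
  \qquad(\varepsilon>0).
\]
Concatenation of potentials, a diagonal argument and the substitution
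$x\mapsto x/\varepsilon$ give, respectively:
\begin{enumerate}
\item[(S1)] $\cS(s)\cS(s')\subset\cS(s+s')$;
\item[(S2)] if $W_k\in\cS(s_k)$, $s_k\to s$ and $W_k\to W$ locally uniformly,
then $W\in\cS(s)$;
\item[(S3)] if $W\in\cS(s)$, then
$\Delta_\varepsilon W(\varepsilon^n\lambda)\Delta_\varepsilon^{-1}
\in\cS(\varepsilon s)$.
\end{enumerate}

\begin{proposition}\label{pr:appr}
The set $\cS(0)$ contains all constants $U\in G$ and all the functions
$\Theta_v(\lambda)$. Moreover, $\cS(0)\subset\cS(1)$.
\end{proposition}
\begin{proof}
{\it Step 1. The constants $\Theta_b(t)$, $t\in\dR$, belong to $\cS(0)$.} Take
$p(x)=-t\varepsilon^{-1}\rho(x/\varepsilon)$ on $[0,\varepsilon]$, where
$\rho\in C_c^\infty(0,1)$ is real and $\int\rho=1$. In the variable
$x/\varepsilon$ the matrix of~\eqref{eq:sys} is $t\rho X_b+O(\varepsilon)$. It
remains to let $\varepsilon\to0$.

{\it Step 2. Every $U\in G$ equals $W(0)$ for some $W\in\cS(r)$.} Here
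$r$ and $v_1,\dots,v_r$ are as in Lemma~\ref{lm:gen}. By Lemma~\ref{lm:steer}
one can choose $W_1,\dots,W_r\in\cS(1)$ successively so that
$U_j:=W_j(0)\cdots W_1(0)$ maps $v_j$ to $b$. Then
\[
  W=\Theta_b(t_r)W_r\cdots\Theta_b(t_1)W_1\in\cS(r).
\]
Since $\Theta_b(t)U_j=U_j\Theta_{v_j}(t)$, one has
$W(0)=U_r\Theta_{v_r}(t_r)\cdots\Theta_{v_1}(t_1)$. This matrix runs through
all of $G$ as the $t_j$ vary.

{\it Step 3. $G\subset\cS(0)$.} Take $W\in\cS(r)$ with $W(0)=\Delta_a$, $a>0$.
For $\varepsilon<1$, conjugation by $\Delta_\varepsilon$ fixes $\Delta_a$ and
multiplies each matrix entry by at most $\varepsilon^{1-n}$. Thus
\[
  \Delta_\varepsilon W(\varepsilon^n\lambda)\Delta_\varepsilon^{-1}
  =\Delta_a+O(\varepsilon),
\]
and $\Delta_a\in\cS(0)$ by (S2) and (S3). Now (S1) and (S3) show that
\begin{equation}\label{eq:sc}
  W\in\cS(s)\quad\Longrightarrow\quad
  W(\varepsilon^n\lambda)\in\cS(\varepsilon s).
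\end{equation}
Letting $\varepsilon\to0$ gives $W(0)\in\cS(0)$, and Step 2 completes the
argument.

{\it Step 4. $\Theta_v(\lambda)\in\cS(0)$.} The zero potential gives
$\exp\bigl(s(N+\lambda X_b)\bigr)\in\cS(s)$. Take $s=\varepsilon^{n-1}$ and
conjugate by $\Delta_\varepsilon$. The result is
$\exp(\varepsilon^nN+\lambda X_b)\in\cS(\varepsilon^{n-1})$, which tends to
$\Theta_b(\lambda)$. Conjugation by elements of $G$ gives all
$\Theta_v(\lambda)$.

{\it Step 5. $I\in\cS(1)$.} By Step 3 and~\eqref{eq:sc},
\[
  e^{-N}\exp(N+k^{-n}\lambda X_b)=I+O(k^{-n})
\]
belongs to $\cS(1/k)$. Its $k$-th power belongs to $\cS(1)$ and tends to $I$.
By (S1), $\cS(0)\subset\cS(1)$.
\end{proof}

\subsection{Proof of Theorem 3.}
Let $0\le q\le m$. We construct a potential with $n_\pm=n-q$, so that $q=0$
gives the limit-circle case. Take a symplectic basis $v_j,w_j$ $(1\le j\le m)$
of $\dR^n$ with $\omega(v_j,w_j)=1$, and put
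$H=\sum_{j\le q}(X_{v_j}+X_{w_j})$. Since
$\Theta_v(\lambda/k)=\Theta_{v/\sqrt k}(\lambda)$, Proposition~\ref{pr:appr}
and the Lie product formula show that $e^{\lambda H}\in\cS(1)$.

Let $\Lambda=e^{iH}$ and $\gamma=\max(2,\|\Lambda\|,\|\Lambda^{-1}\|)$. Choose
real $p_k\in C_c^\infty(0,s_k)$ with $\frac12\le s_k\le2$ whose monodromy
matrices satisfy $\|W_k(i)-\Lambda\|\le\gamma^{-5k}$. Place these potentials
one after another. This defines $p\in C^\infty[0,\infty)$.

The matrices $R_k=\Lambda^{-k}W_k(i)\cdots W_1(i)$ satisfy
$R_k=(I+E_k)R_{k-1}$, where $R_0=I$ and
\[
  E_k=\Lambda^{-k}(W_k(i)-\Lambda)\Lambda^{k-1},\qquad\|E_k\|\le\gamma^{-3k}.
\]
Hence $R_k=R_\infty+O(\gamma^{-3k})$ with an invertible $R_\infty$. For a
solution of $\ell y=iy$ and $x_k=s_1+\dots+s_k$ this gives
\[
  u(x_k)=\Lambda^k\xi+O(\gamma^{-2k}),\qquad\xi=R_\infty u(0).
\]
Write $\xi=\sum_j\bigl(\alpha_j(v_j+iw_j)+\beta_j(v_j-iw_j)\bigr)$. The matrix
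$\Lambda$ multiplies $v_j\pm iw_j$ by $e^{\pm1}$ if $j\le q$ and fixes these
vectors if $j>q$. By~\eqref{eq:om},
\[
  \int_0^{x_k}|y|^2=e^{2k}\sum_{j\le q}|\alpha_j|^2+O(1).
\]
Thus $y\in L^2(0,\infty)$ exactly when $\alpha_1=\dots=\alpha_q=0$. So
$n_+=n-q$, and $n_-=n_+$ because $\ell$ has real coefficients. \qed

\section{Examples}
We return to the case $n=2m+1\ge3$.

\subsection{Monotone potentials.}
For regular potentials the following integral test is the one given by the
asymptotic theory. Theorem~2 yields it without differentiability assumptions.

\begin{corollary}
Let $p$ be continuous, positive and nondecreasing. Then $n_-=m+1$ if and only
if $\int_0^\infty p^{-2m/n}dx<\infty$. In particular, both cases of Theorem~1
occur.
\end{corollary}
\begin{proof}
1) We claim that $|I|^n\min_Ip\le C$ for every tame $I$. Let $I=[0,1]$, and fix
a nonnegative nonzero $\varphi\in C_c^\infty(0,1)$. If $m\ge2$, it suffices to
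test~\eqref{eq:P} against $\varphi$.

If $m=1$, write $\min p=2t^3$. Then $P''\ge t^3$ on the set $\{P>-t\}$, whose
complement has measure at most $t^{-2}$. Therefore
$((P+t)_+)''\ge t^3\mathbf 1_{\{P>-t\}}$ in the sense of distributions. Testing
against $\varphi$ gives $t^3\le C(1+t)$, which proves the claim.

Apply the claim to the right half of a tame interval $I$ and integrate over its
left half. This gives $|I|^n\le C\int_Ip^{-2m/n}$. Hence convergence of the
integral excludes~\eqref{eq:div}.

2) If $|I|^n\max_Ip\le1$, then $I$ is tame. To see this on $[0,1]$, take an
iterated primitive of $p$ if $m\ge2$, and the solution of~\eqref{eq:beta} with
$b=0$, $f=p$ if $m=1$. Define tame intervals $I_k=[x_{k-1},x_k]$ by $x_0=0$ and
$|I_k|^np(x_k)=1$. Then $x_k\to\infty$, the lengths do not increase, and
$\int_{I_{k+1}}p^{-2m/n}\le|I_k|^n$. Hence divergence of the integral
implies~\eqref{eq:div}.
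\end{proof}

\subsection{Rapidly oscillating potentials.}
Let $m\ge2$, $\alpha>0$ and
\[
  p=P_0^{(m+1)},\qquad P_0(x)=(1+x)^\alpha\sin e^x .
\]
The interval $[a,a+(2+a)^{-\alpha/m}]$ is tame, with $P=P_0$.

On the other hand, rescale $[a,a+2(1+a)^{-\alpha/m}]$ to $[0,1]$. As
$a\to\infty$, the rescaled function $P_0$ tends weakly to zero in $L^2(0,1)$,
and its squared norm tends to $2^{2m-1}>1$. Its squared distance from the
polynomials of degree at most $m$ has the same limit. So this interval is not
tame for large $a$.

It follows that~\eqref{eq:div} is possible exactly when
$\int_0^\infty(1+x)^{-2\alpha}dx=\infty$. The indices are thus $(m+1,m)$ for
$\alpha\le\frac12$ and $(m+1,m+1)$ for $\alpha>\frac12$, although the amplitude
of $p$ grows exponentially in both cases.

\subsection{The cubic term.}
Let $m=1$. Using narrow peaks, choose a smooth $P\ge0$ such that, for every
integer $k\ge0$, one has $\int_k^{k+1}P^2\le1$ and $\int_JP^3\ge8^k$ for all
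intervals $J\subset[k,k+1]$ of length $2^{-k}$. Put $p=P''-P^3$. All the
intervals $[k,k+1]$ are tame, so the indices are $(2,1)$.

Suppose that $Q''=p$ and $|I|\int_IQ^2\le1$ on an interval $I\subset[k,k+1]$ of
length $2^{1-k}$. Test the equality $(P-Q)''=P^3$ against a cut-off function
equal to $1$ on the middle half of $I$. This gives $8^k\le C4^k$, which is
false for large $k$.

Thus, if tameness were defined by the linear equation, the tame intervals
meeting $[k,k+1]$ would have length $O(2^{-k})$, and~\eqref{eq:div} would be
impossible. Hence Theorem~2 fails for $n=3$ if the cubic term is dropped.

\end{document}
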